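\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qus}{Question}
\newtheorem{defn}{Definition}

\newcommand{\KP}{\textsf{KP}}
\newcommand{\Inf}{\textsf{Inf}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CK}{\omega_1^{CK}}
\newcommand{\Dord}{\mathcal{D}_s^{ord}}

\title{Strong reducibility between ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when one countable ordinal is Medvedev reducible to another. The criterion is that the exponents in the Cantor normal form of the first be definable from those of the second, at specified levels of complexity, in the constructible hierarchy.

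Schweber proved that some club of countable ordinals is a Medvedev antichain. We deduce that the admissible ordinals form an antichain, that no two of them even have a common upper bound among the ordinals, and that every uncountable set of countable ordinals contains an uncountable antichain. In particular joins can fail to exist, and \ZFC{} proves that there are no uncountable chains. We also find the first incomparable pair of ordinals and compute three invariants introduced by Schweber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Turing machine has access to a countable ordinal only through a presentation of it. So to compare the computational strength of two ordinals, we compare their presentations.

\begin{defn} A {\em copy} of an infinite countable ordinal $\alpha$ is a linear order of type $\alpha$ with domain $\omega$.
\end{defn}

There are two standard comparisons, according to whether the algorithm may depend on the copy:
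\begin{itemize}
\item {\bf (Muchnik reducibility)} $\beta\le_w\alpha$ if every copy of $\alpha$ computes a copy of $\beta$.
\item {\bf (Medvedev reducibility)} $\beta\le_s\alpha$ if a single Turing functional sends every copy of $\alpha$ to a copy of $\beta$.
\end{itemize}
(Finite ordinals count as reducible to everything.) We call $\kappa$ {\em admissible} if $L_\kappa\models\KP+\Inf$, so that admissible ordinals are greater than $\omega$. The first two are $\CK$ and $\omega_2^{CK}$, and the first above $\alpha$ is $\CK(\alpha)$. Muchnik reducibility has a classical description in these terms.

\begin{thm}[Sacks \cite{Sac76}]\label{sacks} For infinite countable $\alpha$ and $\beta$, we have $\beta\le_w\alpha$ iff $\beta<\CK(\alpha)$.
\end{thm}

The structure $\Dord$ of Medvedev degrees of countable ordinals was introduced by Hamkins and Li \cite{HaLi}.\footnote{Our account of this unpublished work follows \cite{Sch24}.} They found nontrivial reductions, such as $\CK\le_s\CK+\omega$, and asked whether $\Dord$ is linear. Schweber showed that it is not:

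\begin{thm}[Schweber {\cite[Theorem 2.1]{Sch24}}]\label{schweber} Some club subset of $\omega_1$ is a $\le_s$-antichain.
\end{thm}

His proof uses elementary submodels and absoluteness, and gives no criterion for deciding whether a given reduction exists. Accordingly, \cite{Sch24} leaves open whether $\CK\le_s\CK\cdot\omega$, whether $\Dord$ has finite joins, and whether \ZFC{} proves that $\omega_1$ does not embed into $\Dord$. The last statement is proved there from $\omega_1^L<\omega_1$, and its analogue for uniformly hyperarithmetic reductions is shown to fail when $\omega_1^L=\omega_1$.

In this article we give a complete description of $\le_s$ on the ordinals (Theorem \ref{main}), the Medvedev counterpart of Theorem \ref{sacks}. It strengthens Theorem \ref{schweber} in two directions. First, for every countable admissible $\kappa$,
$$\kappa\le_s\alpha\iff\kappa\le\alpha<\kappa\cdot\omega,$$
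so no ordinal is above two distinct admissibles (Theorem \ref{admthm}). Second, uncountable antichains occur inside every uncountable subset of $\omega_1$ (Theorem \ref{everywhere}). These results settle the three questions above. The following instance, proved in Corollary \ref{five}, shows how sensitive the answer is to finite changes in the exponents.

\begin{exmp} Let $\kappa=\CK$. The ordinals below $\omega_2^{CK}$ have exactly five Medvedev degrees, namely those of
$$\omega\ <_s\ \kappa\cdot\omega^2\ <_s\ \kappa\cdot\omega\ <_s\ \kappa\cdot\omega+\kappa\ <_s\ \kappa.$$
\end{exmp}

Section 2 states the characterization and derives its consequences. Section 3 proves that the criterion is necessary. It uses forcing in the style of Vaught \cite{Vau74}, together with Ash's back-and-forth analysis of ordinals (see \cite[Chapter 15]{AK00}). Section 4 proves that it is sufficient. There we use Montalb\'an's true stages \cite{Mon14}, in the form due to Greenberg and Turetsky (see \cite{DGHTa} and \cite[Section 7]{DGHTb}). The closest earlier constructions are the Ash--Knight theorem on pairs of structures \cite{AK00} and its extension to trees of structures \cite{Mon14}. We do not use these, but build the required orders directly as sums.

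\bigskip

We work in \ZFC{} throughout. For admissible sets we refer to \cite{Bar75}, and for the $J$-hierarchy to \cite{Jen72}. ``Limit'' means nonzero limit, and ``almost all'' means all but finitely many.

\section{The structure of the Medvedev degrees of ordinals}

Write a nonzero ordinal in Cantor normal form, $\alpha=\omega^{\xi_0}+\dots+\omega^{\xi_m}$ with $\xi_0\ge\dots\ge\xi_m$. We let $E(\alpha)=\{\xi_0,\dots,\xi_m\}$ be its set of {\em exponents} and $\ell(\alpha)=\xi_0$ its {\em leading exponent}. The sum of the terms with exponent $<\eta$ is denoted by $\alpha\bmod\omega^\eta$.

We index Jensen's hierarchy by ordinal height, writing $S_{\omega\gamma}=J_\gamma$. Thus $S_0=\emptyset$, and $S_{\mu+\omega}$ is the rudimentary closure of $S_\mu\cup\{S_\mu\}$. We need only its basic properties.

\begin{fct}[see \cite{Jen72}]\label{jensen} Let $\lambda$ be a limit ordinal.
\begin{enumerate}
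\item $S_\lambda$ is transitive, has height $\lambda$, and contains all its finite subsets. Its elements are the sets $F(S_{\nu_1},\dots,S_{\nu_k})$ with $F$ rudimentary and each $\nu_i<\lambda$ zero or a limit. Every subset of $S_\lambda$ definable over it with parameters belongs to $S_{\lambda+\omega}$.
\item The map $\mu\mapsto S_\mu$ $(\mu<\lambda)$ and the $\Sigma_1$ satisfaction relation are $\Sigma_1$ over $S_\lambda$, without parameters and uniformly in $\lambda$.
\item The elements $\Sigma_1$-definable in $S_\lambda$ from a given parameter form a $\Sigma_1$-elementary substructure. Every $\Sigma_1$-elementary substructure is isomorphic to some $S_\mu$.
\item Substituting rudimentary functions into a $\Delta_0$ formula gives a formula equivalent to a $\Delta_0$ formula, which can be found effectively.
\item If $\lambda>\omega$, then $\lambda$ is admissible iff $S_\lambda$ satisfies $\Delta_0$-collection, and in that case $S_\lambda=L_\lambda$.
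\end{enumerate}
\end{fct}

\begin{defn}\label{isolated} Let $\alpha>0$, let $\lambda$ be a limit ordinal, and put $e=E(\alpha)\cap\lambda$. An {\em earlier level} is a limit ordinal $\mu<\lambda$ with $e\subseteq\mu$. The formulas below have no parameters except those shown.
\begin{itemize}
\item For a class $\Gamma$ of formulas, $\lambda$ is {\em $\Gamma$-isolated over $\alpha$} if for some $\varphi\in\Gamma$ we have $S_\lambda\models\varphi(e)$, while $S_\mu\models\neg\varphi(e)$ for every earlier level $\mu$.
\item $\lambda$ is {\em uniformly $\Pi_{k+1}$-isolated over $\alpha$} if for some $\Sigma_k$ formula $\sigma$ and some finite $q\subseteq\lambda$ we have $S_\lambda\models\forall x\,\sigma(x,e)$, while $S_\mu\models\neg\sigma(q\cap\mu,e)$ for every earlier level $\mu$.
\end{itemize}
\end{defn}

So uniform isolation asks that one finite set supply the counterexamples at all earlier levels. Note that $\Sigma_k$-isolation implies uniform $\Pi_{k+1}$-isolation, which implies $\Pi_{k+1}$-isolation.

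\begin{thm}\label{main} Let $\alpha,\beta$ be infinite countable ordinals. Then $\beta\le_s\alpha$ iff $\beta<\CK(\alpha)$ and each infinite $\xi\in E(\beta)$, written as $\lambda+n$ with $\lambda$ a limit and $n<\omega$, satisfies the following.
\begin{itemize}
\item[(A)] If $\xi<\ell(\beta)$, then $E(\alpha)$ meets $[\lambda,\xi]$, or $\lambda$ is $\Sigma_{2n+3}$-isolated over $\alpha$.
\item[(B)] If $\xi=\ell(\beta)$ and $n=0$, then $\xi=\ell(\alpha)$, or $\lambda$ is $\Pi_2$-isolated over $\alpha$.
\item[(C)] If $\xi=\ell(\beta)$ and $n>0$, then $\xi=\ell(\alpha)$, or $E(\alpha)$ meets $[\lambda,\xi)$, or $\lambda$ is uniformly $\Pi_{2n+2}$-isolated over $\alpha$.
\end{itemize}
\end{thm}

Informally, it takes about $2\eta$ jumps to see whether the output of a reduction has reached $\omega^\eta$. With that many jumps one sees the constructible universe, and the exponents of the input, up to height $\eta$. So a reduction can place an exponent at $\xi$ only if something visible there distinguishes $\xi$ from the ordinals before it.

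The proof occupies Sections 3 and 4. To apply the theorem we need to know which ordinals are isolated. The next lemma is a version of the equivalence between admissibility and $\Pi_2$-reflection \cite{RA74}.

\begin{lem}\label{admlem} Let $\lambda$ be a limit ordinal.
\begin{enumerate}
\item If $\lambda$ is admissible, it is not uniformly $\Pi_4$-isolated over any $\alpha$. Hence it is neither $\Sigma_3$-isolated nor $\Pi_2$-isolated over any $\alpha$.
\item If $\lambda$ is not admissible, there is a finite $e\subseteq\lambda$ such that $\lambda$ is $\Pi_2$-isolated over every $\alpha$ with $E(\alpha)\cap\lambda=e$.
\item If $\lambda<\omega_2^{CK}$ is not admissible, it is $\Pi_2$-isolated over every $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof} For (1), a $\Pi_2$ statement with parameters which holds in an admissible $S_\lambda$ holds in $S_\mu$ for arbitrarily large limits $\mu<\lambda$: use collection to close under witnesses $\omega$ times. By fixing the outer witness, the same is true of $\Sigma_3$ statements. Apply this to $\sigma(q,e)$, taking $\mu\supseteq q\cup e$.

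Parts (2) and (3) are trivial for $\lambda=\omega$, so let $\lambda>\omega$. There are $u,v\in S_\lambda$ and a $\Delta_0$ formula $\psi$ such that $S_\lambda\models\forall x\in u\,\exists y\,\psi(x,y,v)$, but no member of $S_\lambda$ contains witnesses for all $x\in u$. Let $\theta$ be a $\Sigma_1$ definition of $(u,v)$ from a finite set $e$ of ordinals. The $\Pi_2$ statement
$$\exists u,v\,\theta(u,v,e)\ \wedge\ \forall u,v\,\big(\theta(u,v,e)\rightarrow\forall x\in u\,\exists y\,\psi(x,y,v)\big)$$
holds in $S_\lambda$. If it held at an earlier level $\mu$, it would do so with the same $u,v$, and $S_\mu$ would contain all the required witnesses. This proves (2).

For (3) it suffices to eliminate the parameter $e$ from $\theta$. Let $H$ be the set of elements $\Sigma_1$-definable in $S_\lambda$ without parameters, and suppose that $\nu<\lambda$ is the least ordinal outside $H$. Then $\nu>\omega$ is a limit and $S_\nu\subseteq H$. Let $\pi:S_\mu\to H$ be an isomorphism. If $\mu=\nu$ then $S_\nu\prec_1S_\lambda$; otherwise $\pi(\nu)>\nu$ and $S_\nu\prec S_{\pi(\nu)}$. Either way $S_\nu$ is $\Sigma_1$-elementary in a level of which it is an element. Reflecting the existence of bounds shows that $\nu$ is admissible. Reflecting the existence of admissible levels then shows that it is a limit of admissibles, contradicting $\nu<\omega_2^{CK}$.
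\end{proof}

\begin{thm}\label{admthm} If $\kappa$ is a countable admissible ordinal, then $\kappa\le_s\alpha$ iff $\kappa\le\alpha<\kappa\cdot\omega$. Consequently the countable admissible ordinals form a $\le_s$-antichain, and no two of them have a common upper bound in $\Dord$.

On the other hand, if $\kappa=\omega^\kappa$ is countable and not admissible, then $\kappa\le_s\alpha$ for uncountably many $\alpha$.
\end{thm}

\begin{proof} In both cases $\kappa$ is a limit and is its own unique exponent, so only clause (B) applies. If $\kappa$ is admissible, then by Lemma \ref{admlem}(1) this clause says that $\ell(\alpha)=\kappa$, that is, $\kappa\le\alpha<\kappa\cdot\omega$. Otherwise take $e$ as in Lemma \ref{admlem}(2). Then $\kappa\le_s\alpha$ for every countable $\alpha\ge\kappa$ with $E(\alpha)\cap\kappa=e$.
\end{proof}

Since the countable admissibles contain a club, this implies Theorem \ref{schweber}. It also shows that $\CK\not\le_s\CK\cdot\omega$, and that $\Dord$ is not directed and so lacks finite joins.\footnote{For indecomposable $\lambda_0>\lambda_1$, Theorem \ref{main} gives $\lambda_0\le_s\lambda_0+\lambda_1$, while Theorem \ref{admthm} shows that $\lambda_1\le_s\lambda_0+\lambda_1$ can fail. The latter reduction is stated once in passing in \cite[Section 2]{Sch24}, apparently through an interchange of subscripts: the argument cited there produces $\lambda_0$, and a few lines later the reduction of $\lambda_1$ is treated as unknown.} We can also say exactly where linearity first fails.

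\begin{cor}\label{five} The degrees of the ordinals below $\omega_2^{CK}$ form a chain with five elements. Hence $\omega_2^{CK}$ is the least ordinal which is $\le_s$-incomparable with a smaller one.
\end{cor}

\begin{proof} Let $\kappa=\CK$. Admissibility is expressed over the levels $S_\mu$ by a $\Pi_3$ sentence, so $\kappa$ is $\Sigma_5$-isolated over every ordinal. By Lemma \ref{admlem}, for $\alpha,\beta\in[\kappa,\omega_2^{CK})$ the criterion of Theorem \ref{main} therefore reduces to three requirements:
\begin{itemize}
\item if $\ell(\beta)=\kappa$, then $\ell(\alpha)=\kappa$;
\item if $\kappa\in E(\beta)$, then $\kappa\in E(\alpha)$;
\item if $\ell(\beta)=\kappa+1$, then $\ell(\alpha)=\kappa+1$ or $\kappa\in E(\alpha)$.
\end{itemize}
From the top down, the degrees thus consist of the ordinals with leading exponent $\kappa$; the others having $\kappa$ as an exponent; the others with leading exponent $\kappa+1$; the others which are $\ge\kappa$; and the computable ordinals. Finally, $\omega_2^{CK}$ is incomparable with $\kappa$ by Theorem \ref{admthm}.
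\end{proof}

Next we show that large antichains occur everywhere.

\begin{thm}\label{everywhere} Every uncountable $A\subseteq\omega_1$ contains an uncountable $\le_s$-antichain. In particular every $\le_s$-chain is countable, and $\omega_1$ does not embed into $\Dord$.
\end{thm}

\begin{proof} Let $e\subseteq\omega_1$ be finite. Only countably many ordinals are, for some formula $\varphi$ and some $e'\subseteq e$, the least limit $\nu\supseteq e'$ with $S_\nu\models\varphi(e')$. Choose $f(e)<\omega_1$ greater than $\nu+\omega$ for all countable such $\nu$ and for all $\nu\in e\cup\{0\}$. Clauses (B) and (C) give
\begin{equation}\label{bound}
\beta\le_s\alpha\ \text{ and }\ \ell(\beta)<\gamma\quad\Longrightarrow\quad\ell(\beta)<f(E(\alpha)\cap\gamma).
\end{equation}
For each countable limit $\gamma$ pick $\alpha_\gamma\in A$ with $\ell(\alpha_\gamma)\ge\gamma$. By Fodor's lemma, $E(\alpha_\gamma)\cap\gamma$ has a constant value $e$ on an uncountable set $Z$. Thin $Z$ so that $\min Z>f(e)$ and $\CK(\alpha_\gamma)<\gamma'$ whenever $\gamma<\gamma'$ are in $Z$. For such $\gamma,\gamma'$ we have $\alpha_{\gamma'}\not\le_s\alpha_\gamma$ by Theorem \ref{sacks}, and $\alpha_\gamma\not\le_s\alpha_{\gamma'}$ by \eqref{bound}.
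\end{proof}

We end the section with the invariants of \cite{Sch24}. For arbitrary ordinals, $\beta\le_s^*\alpha$ means that $\beta\le_s\alpha$ in the generic extensions where both are countable. The criterion of Theorem \ref{main} is absolute, so it describes $\le_s^*$ too. The {\em collapsed spectrum} $CS(\alpha)$ is the ordertype of $\{\beta:\beta\le_s^*\alpha\}$, and $\theta_{sup}=\sup_\alpha CS(\alpha)$. Schweber showed that $\theta_{sup}\le\omega_1^L$. He also showed that on a club of countable $\alpha$, $CS(\alpha)$ has the constant value $\theta_{club}=CS(\omega_1)$ and $\min\{\beta:\beta\not\le_s\alpha\}$ has a constant value $\mu_{club}$.

\begin{cor} For every infinite $\alpha$, $CS(\alpha)$ is the least ordinal which is not $\Sigma_1$-definable from $\alpha$ in $L_{\CK(\alpha)}$. Taking $\alpha=\omega_1$ gives the value of $\theta_{club}$. Moreover $\theta_{sup}=\omega_1^L$ and $\mu_{club}=\CK$.
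\end{cor}

\begin{proof} Let $M=L_{\CK(\alpha)}$, let $H$ be the set of ordinals $\Sigma_1$-definable in $M$ from $\alpha$ (equivalently, from $E(\alpha)$), and let $D=\{\beta:\beta\le_s^*\alpha\}$. By Theorem \ref{main}, $D\subseteq H$ and $D$ is $\Delta_1$ over $M$ in the parameter $\alpha$.

Every $\nu\in H$ is below some element of $D$. Indeed, let $\theta(y,E(\alpha))$ be a $\Sigma_1$ definition of $\nu$, and let $\lambda\supseteq E(\alpha)$ be the least limit with $S_\lambda\models\exists y\,\theta(y,E(\alpha))$. Then $\nu<\omega^\lambda$, and $\omega^\lambda\in D$ by clause (B).

For $\beta\in D$ the ordertype of $D\cap\beta$ lies in $H$, so $CS(\alpha)\subseteq H$. Suppose that $CS(\alpha)\in H$. By admissibility $D$ is then bounded in $M$, and the least $\gamma$ such that $D\cap\gamma$ has ordertype $CS(\alpha)$ is an element of $H$ above all of $D$. This contradiction proves the first assertion.

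If every element of $L_\alpha$ is definable in $L_\alpha$ without parameters, then $\alpha\subseteq H$ and so $CS(\alpha)\ge\alpha$. Such $\alpha$ are unbounded in $\omega_1^L$ \cite{HLR13}, so $\theta_{sup}=\omega_1^L$. The value of $\mu_{club}$ is immediate from Theorem \ref{admthm}.
\end{proof}

\section{Obstructions to reducibility}

In this section we prove the forward direction of Theorem \ref{main}. Fix a functional $\Phi$ witnessing $\beta\le_s\alpha$. For $a,b\in\omega\cup\{\infty\}$ and a well-order on $\omega$, we write $|a,b|$ for the ordertype of the interval $[a,b)$, where $\infty$ is a new greatest element.

A {\em condition} is a nonzero ordinal $\gamma$ together with a finite injective sequence from $\gamma\setminus\{0\}$. We write $p'\supseteq p$ if $p'$ has the same ordinal as $p$ and its sequence extends that of $p$. The condition with ordinal $\gamma$ and empty sequence is $p_\gamma$. A sequence of length $k$ induces a linear order $\prec$ on $\{0,\dots,k-1\}$ and cuts $\gamma$ into $k+1$ nonempty half-open intervals. We identify the condition with $(\prec,\epsilon_0,\dots,\epsilon_k)$, where the {\em pieces} $\epsilon_i$ are the ordertypes of these intervals. To extend a condition is to extend $\prec$ and to split the pieces correspondingly into finite sums of nonzero ordinals.

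Say that $p$ {\em shows} $a<b$ if $a\neq\infty=b$, or if $\Phi$ computes that $a$ precedes $b$ using only the finite order $\prec$ as oracle information. Define relations $Q_\eta(p,a,b)$, for all conditions $p$, by recursion:
\begin{itemize}
\item $Q_0(p,a,b)$ iff for every $p'\supseteq p$ some $p''\supseteq p'$ shows $a<b$.
\item $Q_{\eta+1}(p,a,b)$ iff for every $k\ge1$ and $p'\supseteq p$ there are $p''\supseteq p'$ and $a=a_0,a_1,\dots,a_k=b$ such that $Q_\eta(p'',a_i,a_{i+1})$ for all $i<k$.
\item For limit $\eta$, $Q_\eta(p,a,b)$ iff $Q_\rho(p,a,b)$ for all $\rho<\eta$.
\end{itemize}

This definition does not mention $\alpha$. To see its meaning for extensions of $p_\alpha$, consider the Polish space of bijections $g:\omega\to\alpha\setminus\{0\}$. Each $g$ induces a copy $B_g$ of $\alpha$, and each $p\supseteq p_\alpha$ determines a nonempty basic open set $[p]$. Then
\begin{equation}\label{meaning}
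Q_\eta(p,a,b)\iff |a,b|\ge\omega^\eta\text{ in }\Phi^{B_g}\text{ for comeager many }g\in[p].
\end{equation}
This follows by induction on $\eta$. For $\eta=0$ it says that an open set is comeager iff it is dense. An interval has type $\ge\omega^{\eta+1}$ iff for every $k$ it splits into $k$ intervals of type $\ge\omega^\eta$. A countable union of Borel sets is comeager in $[p]$ iff for densely many $p''\supseteq p$ one of the sets is comeager in $[p'']$. These two facts give the successor step, and the limit step is a countable intersection.

\bigskip

We first show that $Q_\eta$ sees only a small part of a condition. Define the {\em truncation} $\epsilon|\eta$ to be $\epsilon$ if $\epsilon<\omega^\eta$, and $\omega^\eta+(\epsilon\bmod\omega^\eta)$ otherwise. Write $\epsilon\sim_\eta\epsilon'$ if $\epsilon|\eta=\epsilon'|\eta$. These equivalence relations become finer as $\eta$ increases. Write $\epsilon\sqsubseteq_\eta\epsilon'$ if $\epsilon\sim_\eta\epsilon'$ and either $\epsilon\le\epsilon'$ or $\epsilon'\ge\omega^{\eta+1}$. We apply all three notions to conditions piece by piece, keeping $\prec$ the same. The following is a form of the usual back-and-forth calculation for ordinals.

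\begin{lem}\label{bf} \
\begin{enumerate}
\item If $p\sqsubseteq_\eta r$, then every extension of $p$ is $\sim_\eta$-equivalent to an extension of $r$.
\item If a property $\Psi$ of conditions is $\sim_\eta$-invariant, then the property $\exists p'\supseteq p\,\forall p''\supseteq p'\,\Psi(p'')$ of $p$ is $\sim_{\eta+1}$-invariant.
\item $Q_\eta$ is $\sim_{1+\eta}$-invariant.
\end{enumerate}
\end{lem}

\begin{proof} For (1), it is enough to treat a single pair of pieces $\epsilon\sqsubseteq_\eta\epsilon'$ with $\epsilon\neq\epsilon'$. Write $\epsilon=\omega^\eta\gamma+\rho$ and $\epsilon'=\omega^\eta\gamma'+\rho$, where $\rho<\omega^\eta$ and $\gamma,\gamma'>0$. Either $\gamma\le\gamma'$ or $\gamma'$ is infinite. In a splitting of $\epsilon$, the number $m$ of summands $\ge\omega^\eta$ satisfies $1\le m\le\gamma$, so $\gamma'=(m-1)+\gamma''$ with $\gamma''>0$. Truncate the first $m-1$ of these summands at $\eta$, and replace the last, say $\tau$, by $\omega^\eta\gamma''+(\tau\bmod\omega^\eta)$. The result is a splitting of $\epsilon'$ as required.

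For (2), let $p\sim_{\eta+1}r$ and $p'\supseteq p$. By (1) it suffices to find $r'\supseteq r$ with $r'\sqsubseteq_\eta p'$. Consider distinct corresponding pieces $\epsilon=\omega^{\eta+1}\gamma+\rho$ of $p$ and $\epsilon'=\omega^{\eta+1}\gamma'+\rho$ of $r$, where $\rho<\omega^{\eta+1}$ and $\gamma,\gamma'>0$. In the splitting of $\epsilon$ given by $p'$, let $\tau$ be the last summand $\ge\omega^{\eta+1}$. Truncate all the summands before it at $\eta$, and replace $\tau$ by $\omega^{\eta+1}\gamma'+(\tau\bmod\omega^{\eta+1})$. The new summands add up to $\epsilon'$, and each is $\sqsubseteq_\eta$ the old one.

Part (3) follows from the dual of (2) by induction, since ``$p$ shows $a<b$'' is $\sim_0$-invariant.
\end{proof}

Next we locate $Q_\eta$ in the constructible hierarchy. Let $\mu$ be zero or a limit. The {\em $\mu$-code} of an exponent $\nu<\mu$ is $(0,\nu)$, and that of $\mu+i$ is $(1,i)$. Using Cantor normal form, we obtain a $\mu$-code for each condition whose pieces are $<\omega^{\mu+\omega}$; this class of conditions is closed under extension. Codes are finite objects built from ordinals below $\mu$ and natural numbers. Addition, extension and truncation are computed on codes by finite procedures which only compare the ordinals involved. Each level contains all its finite subsets, and hence the records of these computations. So the operations are uniformly $\Delta_1$.

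\begin{lem}\label{definable} For each $n<\omega$ there is a parameter-free $\Pi_{2n+1}$ formula which, for every limit $\mu\ge\omega^2$, defines $Q_{\mu+n}$ on $\mu$-codes over $S_\mu$.
\end{lem}

\begin{proof} For $\mu$ zero or a limit, let $Y_{\mu,n}\subseteq S_{\omega+\mu}$ be the set of $\mu$-codes of tuples $(\eta,p,a,b)$ with $\eta<\mu+n$ and $Q_\eta(p,a,b)$. There is a fixed first-order formula $\chi$, stating the recursion above, such that $Y_{\mu,n}$ is the unique $Y\subseteq S_{\omega+\mu}$ with $(S_{\omega+\mu},\in,\mu,Y)\models\chi(n)$. Here $\mu$ and $Y$ are treated as predicates. This requirement is $\Delta_0$ in $S_{\omega+\mu}$, $\mu$, $n$ and $Y$.

We show by induction on $\mu$ that each $Y_{\mu,n}$ is definable over $S_{\omega+\mu}$. The set $Y_{0,0}$ is empty. Suppose $\mu$ is a limit. By induction, $Y_{\nu,m}\in S_{\omega+\nu+\omega}\subseteq S_{\omega+\mu}$ for $\nu<\mu$. So by the previous paragraph and Fact \ref{jensen}(2), the function $(\nu,m)\mapsto Y_{\nu,m}$ is $\Sigma_1$ over $S_{\omega+\mu}$. If $\eta=\nu+m<\mu$, then by Lemma \ref{bf}(3), $Q_\eta(p,a,b)$ holds iff the $\nu$-code of $(\eta,p|(1+\eta),a,b)$ lies in $Y_{\nu,m+1}$. Hence $Y_{\mu,0}$ is $\Delta_1$ over $S_{\omega+\mu}$. In either case, $n$ further steps of the recursion give a definition of $Y_{\mu,n}$.

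When $\mu\ge\omega^2$ we have $\omega+\mu=\mu$, and the $\Delta_1$ definition of $Y_{\mu,0}$ is parameter-free and independent of $\mu$. So $Q_\mu$ is uniformly $\Pi_1$, and each successor step prefixes $\forall\exists$ to the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, forward direction] We have $\beta<\CK(\alpha)$ by Theorem \ref{sacks}. Fix an infinite exponent $\xi=\lambda+n$ of $\beta$, and let $e=E(\alpha)\cap\lambda$. By Lemma \ref{admlem}(3) we may assume $\lambda>\omega^2$. We may also ignore the earlier levels $\mu\le\omega^2$, since they are excluded by adding the $\Sigma_1$ conjunct ``there is a limit of limit ordinals.''

Let $\mu$ range over $\lambda$ and the remaining earlier levels. Put
$$\alpha_\mu=\begin{cases}\alpha&\text{if }\alpha<\omega^\lambda,\\ \omega^{\mu+n+1}+(\alpha\bmod\omega^\lambda)&\text{otherwise.}\end{cases}$$
The $\mu$-code of $p_{\alpha_\mu}$ does not depend on $\mu$. It is $\Delta_1$-definable from $e$, since the finitely many multiplicities can be written into the formula. For $\mu<\lambda$ we have $\alpha_\mu=\alpha|(\mu+n+1)$.

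\bigskip

For (A), suppose $E(\alpha)$ misses $[\lambda,\xi]$. Then $\alpha_\mu=\alpha|(\mu+n+1)$ for $\mu=\lambda$ as well. Let $I_\eta(p)$ be the statement
$$\exists a\,\exists p'\supseteq p\,\forall p''\supseteq p'\,\Big[Q_\eta(p'',a,\infty)\wedge\forall b\,\neg\big(Q_\eta(p'',a,b)\wedge Q_\eta(p'',b,\infty)\big)\Big].$$
By \eqref{meaning}, $I_\eta(p_\alpha)$ says that for some $a$ we have $\omega^\eta\le|a,\infty|<\omega^\eta\cdot2$ on a nonmeager set. Now $\beta$ has a final segment of such a type iff $\eta\in E(\beta)$. So by the Baire category theorem and Lemma \ref{bf},
$$\mu+n\in E(\beta)\iff I_{\mu+n}(p_\alpha)\iff I_{\mu+n}(p_{\alpha_\mu}).$$
By Lemma \ref{definable}, the last statement is expressed over $S_\mu$ by a $\Sigma_{2n+3}$ formula $\varphi(e)$ independent of $\mu$. It holds at $\lambda$ and at only finitely many earlier levels, say $j$ of them. Conjoin the $\Sigma_1$ assertion that there are at least $j$ limits $\nu>\omega^2$ with $e\subseteq\nu$ and $S_\nu\models\varphi(e)$. The resulting formula isolates $\lambda$.

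\bigskip

For (B) and (C), suppose that $\xi=\ell(\beta)\neq\ell(\alpha)$ and that $E(\alpha)$ misses $[\lambda,\xi)$. Then either $\alpha<\omega^\lambda$ or $\alpha\ge\omega^{\xi+1}$. Hence $\alpha\sqsubseteq_{\mu+n}\alpha_\mu\sqsubseteq_{\mu+n}\alpha$ for all our $\mu$, including $\lambda$.

Fix $k$ with $\beta<\omega^\xi\cdot k$. A {\em $\mu$-witness} is a condition $r$ having a $\mu$-code, together with a tuple $\overline a=(a_0,\dots,a_k)$, such that
\begin{itemize}
\item[(i)] $r$ is $\sim_{\mu+n}$-equivalent to an extension of $p_\alpha$, and
\item[(ii)] $Q_{\mu+n}(r,a_i,a_{i+1})$ for all $i<k$.
\end{itemize}
By Lemma \ref{bf}(1) we may replace $p_\alpha$ by $p_{\alpha_\mu}$ in (i). So, uniformly over $S_\mu$, (i) is $\Sigma_1$ in $e$ and (ii) is $\Pi_{2n+1}$. There is no $\lambda$-witness, since by Lemma \ref{bf}(3) and \eqref{meaning} one would give $\beta\ge\omega^\xi\cdot k$.

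Suppose $n=0$. For $\mu<\lambda$ we have $\beta>\omega^\mu\cdot k$, so the Baire category theorem gives $p\supseteq p_\alpha$ and $\overline a$ with $Q_\mu(p,a_i,a_{i+1})$ for all $i<k$. Then $(p|\mu,\overline a)$ is a $\mu$-witness. Thus the $\Pi_2$ formula ``there is no witness'' isolates $\lambda$.

Suppose $n>0$. Now $\beta>\omega^\lambda\cdot k$, so we can fix $p\supseteq p_\alpha$ and $\overline a$ with $Q_\lambda(p,a_i,a_{i+1})$ for all $i<k$. Then $(p|(\mu+n),\overline a)$ is a $\mu$-witness for every $\mu<\lambda$. Let $N$ be the total number of terms in the Cantor normal forms of the pieces of $p$, and let $q$ be the set of their exponents below $\lambda$.

For $x\subseteq\mu$ of size at most $N$, let $D(x)$ be the set of conditions with the same finite order as $p$, at most $N$ terms in all, and all exponents in $x\cup[\mu,\mu+n]$. Let $\sigma(x,e)$ say over $S_\mu$ that if $x$ is a set of at most $N$ ordinals, then $(r,\overline a)$ is not a $\mu$-witness for any $r\in D(x)$. The codes of the members of $D(x)$ arise by substituting the elements of $x$ into finitely many patterns, independent of $x$ and $\mu$. So the quantifier over $D(x)$ is a finite conjunction. As $n>0$, being a witness is $\Pi_{2n+1}$, and hence $\sigma$ is $\Sigma_{2n+1}$. We have $S_\lambda\models\forall x\,\sigma(x,e)$. For $\mu<\lambda$ we have $p|(\mu+n)\in D(q\cap\mu)$, so $S_\mu\models\neg\sigma(q\cap\mu,e)$. Thus $\lambda$ is uniformly $\Pi_{2n+2}$-isolated over $\alpha$.
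\end{proof}

\section{Building reductions}

We now suppose that $\alpha$ and $\beta$ satisfy the criterion of Theorem \ref{main}, and compute a copy of $\beta$ from an arbitrary copy $B$ of $\alpha$. We may assume that $\ell(\beta)$ is infinite, since otherwise $\beta$ is computable. The algorithm may depend on finitely many formulas and natural numbers determined by $\alpha$ and $\beta$.

We begin with a well-order long enough to carry the construction. Its ordertype is allowed to depend on $B$.

\begin{lem} Uniformly in $B$, we can compute a well-order $W$ whose ordertype is at least the limit part $\lambda$ of $\ell(\beta)$.
\end{lem}

\begin{proof} If $\lambda\le\alpha$, take $W=B$. Otherwise clauses (B) and (C) provide a formula $\varphi$ such that $\lambda$ is the least limit containing $E(\alpha)$ with $S_\lambda\models\varphi(E(\alpha))$. Consider the linear orders $Y$ on $\omega$ for which there is a countable $N\models\KP+\Inf$ with ordinals $a\cong B$ and $l\cong Y$, such that $N$ believes $l$ to be obtained from $a$ by this definition. This set is $\Sigma^1_1(B)$, uniformly in $B$. The well-founded part of any such $N$ is admissible and contains $\alpha$, so it contains $\lambda$, and by absoluteness $l=\lambda$. Conversely we can take $N=L_{\CK(\alpha)}$. So the set consists exactly of the copies of $\lambda$.

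Now argue as for $\Sigma^1_1$-boundedness. Form the $B$-computable tree of finite attempts to build simultaneously an order $Y$, a witness that $Y$ is in this set, and a descending sequence in $Y$. The tree is well-founded and has rank at least $\lambda$. Let $W$ be its Kleene--Brouwer ordering.
\end{proof}

\begin{conv} Let $\delta$ be the ordertype of $\omega\cdot(1+W+1)$, so that $\ell(\beta)<\delta$. We obtain a $B$-computable presentation of $\delta+1$ in which zero, successors, and the decomposition of an ordinal into its limit and finite parts are computable. Let $c(\gamma)\in\omega$ be the number representing $\gamma\le\delta$. From now on all computability notions are relative to $B$, and uniform in $B$.

For $\eta<\delta$, let $\widehat\eta=2\eta$ if $\eta$ is finite, and $\widehat\eta=\mu+2n+1$ if $\eta=\mu+n$ with $\mu$ a limit. Let $\eta[t]$ be the greatest $\rho<\eta$ with $c(\rho)\le t$, or $0$ if there is none.
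\end{conv}

\subsection{True stages}

The following is a variant of the Greenberg--Turetsky construction. We include it because we need its uniformity, and because we need the finiteness property in Lemma \ref{true}(4).

\begin{cons} We define partial orders $\le_\gamma$ on $\omega+1$, for $\gamma\le\delta$. Let $\le_0$ be the usual order, and take intersections at limits.

Given $\le_\gamma$ and $s<\omega$, list the $r\le_\gamma s$ in increasing order, and let $h$ be the length of the list. Let $K_\gamma(s)$ be the set of $i<h$ such that the $i$th machine halts within $h$ steps, given $B$ and this finite list as oracles. If $h\le c(\gamma)$, put $d_\gamma(s)=0$. Otherwise let $d_\gamma(s)$ be the least element of $K_\gamma(s)\setminus\bigcup_{r<_\gamma s}K_\gamma(r)$, or $h$ if there is none. Set
$$s\le_{\gamma+1}t\iff s\le_\gamma t\text{ and }d_\gamma(s)\le d_\gamma(r)\text{ for all finite $r$ with }s\le_\gamma r\le_\gamma t.$$
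Finally, let $T_\gamma=\{s<\omega:s\le_\gamma\omega\}$, $K_\gamma=\bigcup_{s\in T_\gamma}K_\gamma(s)$, and $U_\eta=T_{\widehat\eta}$.
\end{cons}

An immediate induction shows that each $\le_\gamma$ is a partial order, and that if $r\le s$ and $r,s\le_\gamma t$ then $r\le_\gamma s$. In particular, for $s\le t$ with $t\in T_\gamma$, we have $s\in T_\gamma$ iff $s\le_\gamma t$. Also $s\le_\gamma t<\omega$ implies $K_\gamma(s)\subseteq K_\gamma(t)$.

\begin{lem}\label{true} \
\begin{enumerate}
\item The relations $\le_\gamma$ are uniformly computable on $\omega$, and each $T_\gamma$ is infinite.
\item Uniformly for $\gamma<\gamma'$, $T_{\gamma'}$ computes the jump of $B\oplus T_\gamma$.
\item If $s\in T_{\gamma+1}$, then $s\le_{\gamma+1}t$ for all $t\ge s$ in $T_\gamma$. If $s\notin T_{\gamma+1}$, then $s\le_{\gamma+1}t$ for only finitely many $t\in T_\gamma$.
\item If $s\notin U_\eta$, there is $\rho<\eta$ such that $s\le_{\widehat\eta}t$ for only finitely many $t\in U_\rho$.
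\end{enumerate}
\end{lem}

\begin{proof} (1) If $c(\gamma)>s$ then $d_\gamma(s)=0$, so $s\le_\gamma t$ implies $s\le_{\gamma+1}t$. Given $s$ and a limit $\mu$, we can compute some $\gamma'<\mu$ above all $\gamma<\mu$ with $c(\gamma)\le s$, and then
\begin{equation}\label{limit}
s\le_{\gamma'}t\iff s\le_\mu t\qquad\text{for all }t\le\omega.
\end{equation}
Computability follows by effective transfinite recursion.

If $T_\gamma$ is infinite, then any element minimizing $d_\gamma$ on a final segment of $T_\gamma$ lies in $T_{\gamma+1}$, so $T_{\gamma+1}$ is infinite. Moreover, if $c(\gamma)\ge m$ then the first $m$ elements of $T_\gamma$ lie in $T_{\gamma+1}$. So if $\mu$ is a limit and $\gamma'<\mu$ is above all $\gamma<\mu$ with $c(\gamma)<m$, the first $m$ elements of $T_{\gamma'}$ lie in $T_\mu$.

(2) The set $K_\gamma$ is the halting problem relative to $B$ and the enumeration of $T_\gamma$. The function $d_\gamma$ tends to infinity along $T_\gamma$. If $s\in T_{\gamma+1}$, then $K_\gamma(s)$ and $K_\gamma$ agree below $d_\gamma(s)$, since a number $i$ first appearing at a later $r\in T_\gamma$ satisfies $i\ge d_\gamma(r)\ge d_\gamma(s)$. Hence every infinite subset of $T_{\gamma+1}$ computes $K_\gamma$, uniformly.

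(3) The first statement is immediate from the definition, and the second is trivial if $s\notin T_\gamma$. If $s\in T_\gamma\setminus T_{\gamma+1}$, there is $v>s$ in $T_\gamma$ with $d_\gamma(v)<d_\gamma(s)$. Then $s\not\le_{\gamma+1}t$ whenever $v\le_\gamma t$.

(4) The least level at which $s$ is not true is a successor, so $s\in T_\gamma\setminus T_{\gamma+1}$ for some $\gamma<\widehat\eta$. Take $v$ as in (3). It suffices to find $\rho<\eta$ such that $v\le_\gamma t$ for all $t\ge v$ in $U_\rho$. If $\gamma=0$, take $\rho=0$. Otherwise there is $\gamma'<\gamma$ such that $v\le_\gamma t$ for all $t\ge v$ in $T_{\gamma'}$, by (3) if $\gamma$ is a successor and by \eqref{limit} if it is a limit. Since $\gamma'+2\le\widehat\eta$, there is $\rho<\eta$ with $\gamma'\le\widehat\rho$: take the predecessor of $\eta$ if there is one, and $\gamma'$ otherwise.
\end{proof}

\subsection{From clocks to ordinals}

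We will specify exponents by the following device.

\begin{defn} A {\em clock} is a sequence of statements $P_\eta$ $(\eta<\delta)$, not all false, such that $P_\eta$ is $\Sigma^0_1(T_{\widehat\eta+1})$ uniformly in $\eta$. Its {\em value} is the least $\eta$ for which $P_\eta$ is true.
\end{defn}

\begin{lem}\label{approx} From an index for a clock with value $\xi$ we can compute a partial function $z:\omega\to\delta$ with computable domain, having the following properties. Call $t\in\operatorname{dom}z$ {\em sound} if $t\in T_{\widehat{z(t)}+1}$.
\begin{enumerate}
\item Every sound $t$ lies in $U_\xi$.
\item There is a sound $s$ with $z(s)=\xi$. For any such $s$, we have $z(t)=\xi$ and $s\le_{\widehat\xi+1}t$ for all $t\ge s$ in $U_\xi$.
\end{enumerate}
\end{lem}

\begin{proof} Choose a computable function $i$ such that $P_\eta$ holds iff $i(\eta)\in K_{\widehat\eta+1}$. Let $z(t)$ be the least $\eta$, if any, with $c(\eta)\le t$ and $i(\eta)\in K_{\widehat\eta+1}(t)$. If $t$ is sound then $P_{z(t)}$ is true, so $z(t)\ge\xi$. This gives (1).

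No $t\in U_\xi$ has $z(t)<\xi$, since such a $t$ would be sound. Hence $z(s)=\xi$ for all large $s\in T_{\widehat\xi+1}$. If $s$ and $t$ are as in (2), then $s\le_{\widehat\xi+1}t$ by Lemma \ref{true}(3). So $i(\xi)\in K_{\widehat\xi+1}(t)$, and $z(t)=\xi$.
\end{proof}

The orders we build depend on a set $A$ of stages, and are small when $A$ contains few true stages. This will let us try every guess at once, with the wrong guesses being absorbed.

\begin{defn} An {\em operator} $M$ assigns to each $A\subseteq\omega$ a linear order $M(A)$, possibly finite or empty, computed uniformly from $A$. It is {\em tame} if, whenever $\eta<\delta$ and $A\cap U_\eta$ is finite, $M(A)$ is a well-order of type $<\omega^{\eta+1}$. A set $A$ is {\em full} if it contains almost all of $T_\delta$. We say $M$ {\em presents} $\gamma$ if it is tame and $M(A)\cong\gamma$ for every full $A$.
\end{defn}

It is enough to find an operator $M$ presenting $\beta$, since enumerating the domain of $M(\omega)$ then gives a copy of $\beta$.

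We identify well-orders with their types, and use two facts about sums of length at most $\omega$. First, if $\eta>0$ and all terms are $<\omega^\eta$, then the sum is $\le\omega^\eta$, with equality if for each $\rho<\eta$ infinitely many terms are $\ge\omega^\rho$. Second, if all terms are $<\omega^{\eta+1}$ and almost all are $<\omega^\eta$, then the sum is $<\omega^{\eta+1}$.

Lemma \ref{true}(4) shows that for tame $M$,
\begin{equation}\label{small}
t\notin U_\eta\ \text{ and }\ A\subseteq\{u:t\le_{\widehat\eta}u\}\quad\Longrightarrow\quad M(A)<\omega^\eta.
\end{equation}
Let $C_t=\{u<\omega:t\le_\delta u\}$; this set is full when $t\in T_\delta$. By \eqref{small} and the second fact about sums, if $(M_t)$ is a computable sequence of tame operators, then
\begin{equation}\label{sum}
A\longmapsto\sum_{t\in A}M_t(A\cap C_t)
\end{equation}
is tame. Tameness is also preserved by finite sums, and by intersecting the argument with a fixed computable set.

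Define operators $O^\eta$ for $\eta<\delta$ by effective transfinite recursion:
$$O^0(A)=1,\qquad O^\eta(A)=\sum_{t\in A}O^{\eta[t]}(A\cap C_t)\quad(\eta>0).$$
By induction, using \eqref{sum} and the first fact about sums, $O^\eta(A)\le\omega^\eta$ for every $A$, and $O^\eta$ presents $\omega^\eta$. This does not yet give a reduction, because we do not know which numbers represent the exponents of $\beta$. The next two propositions use clocks in place of those numbers.

\begin{prop}\label{head} From a computable sequence of clocks with values $\zeta_i$ $(i<\omega)$, we can compute an operator presenting $\omega^\xi$, where $\xi=\sup_i(\zeta_i+1)$.
\end{prop}

\begin{proof} Let $z_i$ be given by Lemma \ref{approx}, and put $N_{i,\eta}(A)=O^\eta(A\cap z_i^{-1}(\eta))$. These operators are tame. We always have $N_{i,\eta}(A)<\omega^{\zeta_i+1}$: this is clear if $\eta=\zeta_i$, and otherwise $z_i^{-1}(\eta)\cap U_{\zeta_i}$ is finite. Since $z_i^{-1}(\zeta_i)$ is full, $N_{i,\zeta_i}$ presents $\omega^{\zeta_i}$.

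Let $M_t$ be the finite sum of the $N_{i,\eta}$ with $i\le t$ and $c(\eta)\le t$, and form the tame operator \eqref{sum}. All its terms are $<\omega^\xi$. If $A$ is full, then for each $i$ the term with index $t$ is $\ge\omega^{\zeta_i}$ for almost all $t\in T_\delta$. So the sum is $\omega^\xi$.
\end{proof}

\begin{prop}\label{tail} From a clock with value $\xi>0$ and an operator $M$ presenting some $\gamma\ge\omega^{\xi+1}$, we can compute an operator presenting $\gamma+\omega^\xi$.
\end{prop}

\begin{proof} Take $z$ as in Lemma \ref{approx}. Its domain is computable and full, so we may restrict attention to $A\subseteq\operatorname{dom}z$. Let
$$R_t=\{u<\omega: z(u)=z(t)\text{ and }t\le_{\widehat{z(t)}+1}u\}.$$
Call $t\in A$ {\em fresh} if there is no $r<t$ in $A$ with $t\in R_r$. Define $M'(A)=\sum_{t\in A}N_t$, where
$$N_t=\begin{cases}M(A\cap R_t)&\text{if $t$ is fresh,}\\ O^{z(t)[t]}(A\cap R_t)&\text{otherwise.}\end{cases}$$
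We make two observations.
\begin{itemize}
\item[(a)] If $t\notin U_\eta$ and $t$ is not sound, then $N_t<\omega^\eta$. If $z(t)\ge\eta$, this is \eqref{small}. If $z(t)<\eta$, it holds because $R_t\cap U_{z(t)}$ is finite, by Lemma \ref{true}(3).
\item[(b)] Suppose $s$ is the least sound element of $A$ with $z(s)=\xi$. Then $s$ is fresh, since any $r$ with $s\in R_r$ is sound and has $z(r)=\xi$. By Lemma \ref{approx}(2), every $t>s$ in $A\cap U_\xi$ lies in $R_s$. Such a $t$ is not fresh, and $N_t\le\omega^{\xi[t]}<\omega^\xi$.
\end{itemize}

To see that $M'$ is tame, suppose $A\cap U_\eta$ is finite. Then every $N_t$ is $<\omega^{\eta+1}$, and we must check that almost all are $<\omega^\eta$. By (a) we need only consider the sound $t\in A\setminus U_\eta$, and we may suppose there are infinitely many. They lie in $U_\xi$, so $\xi<\eta$, and almost all of them have $z(t)=\xi$. Thus (b) applies, and $N_t<\omega^\xi$ for almost all of them.

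Now let $A$ be full. Then $s$ as in (b) exists. The set $R_s$ is full, so $N_s\cong\gamma$.

Consider $t<s$ in $A$. Then $R_t\cap U_\xi$ is finite. This follows from Lemma \ref{approx}(2) if $z(t)\ne\xi$, and from Lemma \ref{true}(3) if $z(t)=\xi$, since $t$ is then not sound. So the finitely many terms before $N_s$ are each $<\omega^{\xi+1}$, and are absorbed by $\gamma$.

Consider $t>s$ in $A$. If $t\in U_\xi$, then $N_t<\omega^\xi$ by (b). If not, then $t$ is not sound, and $N_t<\omega^\xi$ by (a). If $t\in T_\delta$, then $R_t$ is full and $N_t\cong\omega^{\xi[t]}$. So the terms after $N_s$ add up to exactly $\omega^\xi$.
\end{proof}

\subsection{From isolation to clocks}

It remains to see what a clock can observe. We start with the input $B$, in which intervals $|a,b|$ are now measured.

The relation $|a,b|\ge\omega^\eta$ is uniformly computable from $U_\eta$. This follows by effective transfinite recursion from Lemma \ref{true}(2): at a successor the relation is $\Pi^0_2$ in the previous one, and at a limit $\mu$ it is $\Pi^0_1(T_\mu)$. Consequently the statements
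$$|a,b|<\omega^{\eta+1}\qquad\text{and}\qquad\eta\in E(\alpha)$$
are uniformly $\Sigma^0_1(T_{\widehat\eta+1})$; the second says that $\omega^\eta\le|a,\infty|<\omega^{\eta+1}$ for some $a$.

For $\rho<\eta$ we have $\widehat\rho+2\le\widehat\eta$, so $U_\eta$ decides $\Sigma^0_1(T_{\widehat\rho+1})$ statements uniformly in $\rho<\eta$. This has two consequences. First, $T_{\widehat\eta+1}$ computes a complete list of the finite set $E(\alpha)\cap\eta$. Second, the statement that a given clock has value $\eta$ is $\Sigma^0_1(T_{\widehat\eta+1})$.

We turn to the constructible hierarchy, where we need the familiar correspondence between its levels and iterated jumps (compare \cite{Hod80}). A {\em term} is an expression $F(S_{\nu_1},\dots,S_{\nu_k})$, with $F$ a definition of a rudimentary function and each $\nu_i<\delta$ zero or a limit. Its {\em level} is $\max_i\nu_i$. The terms of level $<\mu$ name exactly the elements of $S_\mu$, and we can compute such a name for any given finite subset of $\mu$.

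\begin{lem}\label{truth} \
\begin{enumerate}
\item To each $\Delta_0$ sentence about terms whose greatest level is $\nu$, we can computably assign a {\em cost} $\gamma\in[\nu,\nu+\omega)$ such that $T_\gamma$ decides the sentence, uniformly.
\item For limit $\mu<\delta$, the truth in $S_\mu$ of $\Sigma_{k+1}$ sentences about terms of level $<\mu$ is uniformly $\Sigma^0_1(T_{\mu+k})$.
\end{enumerate}
\end{lem}

\begin{proof} We use effective transfinite recursion. Given (1) below $\mu$, the oracle $T_\mu$ decides all $\Delta_0$ sentences about terms of level $<\mu$. Part (2) for $\mu$ follows from Lemma \ref{true}(2), by letting the quantifiers range over these terms.

For (1) at $\nu$, Fact \ref{jensen}(4) turns the sentence into a $\Delta_0$ sentence about $S_\nu$ and finitely many smaller levels. If $\nu=0$ this is decidable. Otherwise it translates effectively into a first-order sentence over $S_\nu$, with the smaller levels as parameters. By (2) for $\nu$, this is decided by $T_{\nu+m}$ for an $m$ we can compute.
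\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, reverse direction] Let $\xi=\lambda+n$ be an infinite exponent of $\beta$, and let $e=E(\alpha)\cap\lambda$. We give the algorithm the number $|e|$. As $e$ consists of the $|e|$ least exponents of $\alpha$, the oracle $T_{\widehat\eta+1}$ can decide whether $e\subseteq\eta$, and can find $e$ if so. In the clocks below, $\mu$ ranges over limits and any $P_\eta$ not mentioned is false.

If $\xi<\ell(\beta)$, clause (A) gives a clock with value $\xi$. Namely, if $\lambda+m\in E(\alpha)$ with $m\le n$, let $P_{\mu+n}$ say that $e\subseteq\mu$ and $\mu+m\in E(\alpha)$. If instead a $\Sigma_{2n+3}$ formula $\varphi$ isolates $\lambda$, let $P_{\mu+n}$ say that $e\subseteq\mu$ and $S_\mu\models\varphi(e)$. By Lemma \ref{truth} this is $\Sigma^0_1(T_{\mu+2n+2})$, as required.

\bigskip

Now let $\xi=\ell(\beta)$. We find a computable sequence of clocks whose values $\zeta_i$ satisfy $\sup_i(\zeta_i+1)=\xi$. Clauses (B) and (C) give four cases.

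{\em Case 1: $\xi=\ell(\alpha)$.} Fix $k$ with $\alpha<\omega^\xi\cdot k$. For each $B$-increasing tuple $a_0,\dots,a_k$, let $P_\eta$ say that $|a_i,a_{i+1}|<\omega^{\eta+1}$ for some $i<k$. The values of these clocks are exactly the ordinals below $\xi$.

{\em Case 2: $n>0$ and $E(\alpha)$ meets $[\lambda,\xi)$.} As above, there is a clock with value $\lambda+(n-1)$. Take the constant sequence.

{\em Case 3: $n>0$ and $\lambda$ is uniformly $\Pi_{2n+2}$-isolated, via $\sigma$ and $q$.} For each finite $x\subseteq\delta$, let $P_{\mu+(n-1)}$ say that $e\subseteq\mu$ and $S_\mu\models\sigma(x\cap\mu,e)$. Since $\sigma$ is $\Sigma_{2n+1}$, this is $\Sigma^0_1(T_{\mu+2n})$, as required. Each of these clocks has value at most $\lambda+(n-1)$, with equality for $x=q$.

{\em Case 4: $n=0$ and $\lambda$ is isolated by $\forall x\exists y\,\psi(x,y,e)$, with $\psi$ a $\Delta_0$ formula.} We define a clock with value $\zeta_{\overline t}$ for each finite sequence $\overline t$ of terms, by recursion on its length. For the empty sequence, $P_\eta$ says that $e\subseteq\eta$. For $\overline t^\frown t$, it says that $\zeta_{\overline t}<\eta$ and that one of the following holds:
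\begin{itemize}
\item the level of $t$ is greater than $\zeta_{\overline t}$;
\item for some term $t'$, the sentence $\psi(t,t',e)$ has cost at most $\eta$ and is true.
\end{itemize}
These statements have the required complexity, uniformly. By induction every $\zeta_{\overline t}$ is less than $\lambda$, because a term of level at most $\zeta_{\overline t}$ names an element of $S_\lambda$ and so has a witness of level $<\lambda$.

The values strictly increase as sequences are extended. So their supremum is a limit $\mu\le\lambda$, and $e\subseteq\mu$. Any $x\in S_\mu$ is named by a term $t$ whose level is at most some $\zeta_{\overline t}$. It then has a witness of level at most $\zeta_{\overline t^\frown t}<\mu$. Hence $S_\mu\models\forall x\exists y\,\psi(x,y,e)$, and isolation gives $\mu=\lambda$.

\bigskip

Proposition \ref{head} now gives an operator presenting $\omega^{\ell(\beta)}$. A finite sum of copies of it accounts for the leading terms of $\beta$. Apply Proposition \ref{tail} to append the remaining terms with infinite exponents, one at a time. Finally, evaluate the resulting operator at $A=\omega$ and append a fixed computable order of type $\beta\bmod\omega^\omega$. We obtain an order of type $\beta$, and every step was uniform in $B$.
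\end{proof}

\section{Further questions}

Theorem \ref{main} turns questions about $\Dord$ into questions about reflection in $L$. We mention two that we have not settled. By Theorem \ref{everywhere} all chains are countable, which leaves the problem of their ordertypes.

\begin{qus} Which countable linear orders embed into $\Dord$? In particular, does $\mathbb{Q}$?
\end{qus}

Schweber \cite{Sch24} shows that, under large cardinals, the models of a counterexample to Vaught's conjecture behave much like the ordinals under strong reducibilities. Our proof of Theorem \ref{everywhere} needs no such hypothesis, but it relies on the finiteness of Cantor normal form.

\begin{qus} Does \ZFC{} prove that the countable models of a counterexample to Vaught's conjecture contain no uncountable Medvedev chain?
\end{qus}

\begin{thebibliography}{DGHT22b}

\bibitem[AK00]{AK00}
Chris Ash and Julia Knight.
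\newblock {\em Computable structures and the hyperarithmetical hierarchy}.
\newblock Studies in Logic and the Foundations of Mathematics, vol. 144, North-Holland, 2000.

\bibitem[Bar75]{Bar75}
Jon Barwise.
\newblock {\em Admissible sets and structures}.
\newblock Perspectives in Mathematical Logic, Springer-Verlag, 1975.

\bibitem[DGHT22a]{DGHTa}
Adam Day, Noam Greenberg, Matthew Harrison-Trainor, and Dan Turetsky.
\newblock Iterated priority arguments in descriptive set theory.
\newblock arXiv:2211.07958, 2022.

\bibitem[DGHT22b]{DGHTb}
Adam Day, Noam Greenberg, Matthew Harrison-Trainor, and Dan Turetsky.
\newblock An effective classification of Borel Wadge classes.
\newblock arXiv:2211.07961, 2022.

\bibitem[HL]{HaLi}
Joel David Hamkins and Zhenhao Li.
\newblock On effectiveness of operations on countable ordinals.
\newblock Unpublished.

\bibitem[HLR13]{HLR13}
Joel David Hamkins, David Linetsky, and Jonas Reitz.
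\newblock Pointwise definable models of set theory.
\newblock {\em Journal of Symbolic Logic}, 78(1): pp. 139--156, 2013.

\bibitem[Hod80]{Hod80}
Harold Hodes.
\newblock Jumping through the transfinite: the master code hierarchy of Turing degrees.
\newblock {\em Journal of Symbolic Logic}, 45(2): pp. 204--220, 1980.

\bibitem[Jen72]{Jen72}
Ronald Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock {\em Annals of Mathematical Logic}, 4: pp. 229--308, 1972.

\bibitem[Mon14]{Mon14}
Antonio Montalb\'an.
\newblock Priority arguments via true stages.
\newblock {\em Journal of Symbolic Logic}, 79(4): pp. 1315--1335, 2014.

\bibitem[RA74]{RA74}
Wayne Richter and Peter Aczel.
\newblock Inductive definitions and reflecting properties of admissible ordinals.
\newblock In {\em Generalized recursion theory}, pp. 301--381, North-Holland, 1974.

\bibitem[Sac76]{Sac76}
Gerald Sacks.
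\newblock Countable admissible ordinals and hyperdegrees.
\newblock {\em Advances in Mathematics}, 20(2): pp. 213--262, 1976.

\bibitem[Sch24]{Sch24}
Noah Schweber.
\newblock Strong reducibilities and set theory.
\newblock arXiv:2408.17393, 2024.

\bibitem[Vau74]{Vau74}
Robert Vaught.
\newblock Invariant sets in topology and logic.
\newblock {\em Fundamenta Mathematicae}, 82: pp. 269--294, 1974.

\end{thebibliography}
\end{document}
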